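\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\MA}{\mathcal{MA}}
\newcommand{\MAT}{\mathcal{MAT}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Comparison and embedding theorems for Artin--Tate sheaves]
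{Short proofs of the comparison and embedding theorems
for Artin--Tate motivic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski attached to an algebraic variety $X$ an exact category
$\F_X$ of filtered \'etale sheaves of $\Z/m$-modules and proved two
main results about it. The first compares $\Ext$ in $\F_X$ with
truncated \'etale cohomology, and the second embeds $\F_X$ into a
triangulated category of motivic sheaves. We give short, mutually
independent proofs of both. The comparison map is induced by one
explicit exact functor, so no DG-enhancement is needed. The embedding
is obtained by lifting morphisms and extensions of \'etale sheaves,
without computing any $\Ext$ group in $\F_X$ and without using the
case of a field. Combined with Gabber's theorem on alterations, the
argument also removes the hypothesis of resolution of singularities.
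\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\medskip

Let $K$ be a perfect field and $m\ge2$ an integer invertible in~$K$.
For a smooth variety $X$ over $K$, the Beilinson--Lichtenbaum formula
$$
 H^i_{\mathcal M}(X,\Z/m(j))\simeq
 \HH^i_\Nis(X,\tau_{\le j}\R\rho_*\mu_m^{\ot j})
$$
expresses motivic cohomology through the morphism $\rho$ from the
\'etale to the Nisnevich site~\cite{SV,GL,Voev}. Beilinson asked for
an explicit category of sheaves having these groups as its
$\Ext$~\cite[5.10.D(vi)]{Beil}.

Positselski proposed such a category, first over a field~\cite{mat}
and then over a variety~\cite{P}. It is an exact category $\F_X$ of
filtered \'etale sheaves, whose graded pieces are cyclotomic twists of
sheaves with permutational stalks. The paper~\cite{P} has two main
results. The \emph{comparison theorem} \cite[Theorems~6.1
and~6.2]{P} provides maps from $\Ext^i_{\F_X}(\Z/m,\Z/m(j))$ to the
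right-hand side of the above formula, and reduces their bijectivity
to the case of fields. The \emph{embedding theorem}
\cite[Theorem~9.1]{P} identifies $\F_X$ with the category of mixed
Artin--Tate objects in any triangulated category of motivic sheaves
satisfying a list of axioms. Our purpose is to prove both results, in
their full generality, by simpler means.

In~\cite{P}, the comparison map comes from complexes computing $\Ext$
that are strictly functorial in the variety. To build them over $\Z/m$
takes a nonadditive multiplicative resolution functor and a Drinfeld
quotient. One then proves descent for these complexes, identifies
their \'etale counterpart with $\R\rho_*$, and applies a vanishing
theorem from~\cite{mat} to factor the map through the truncation.

We observe instead that $\tau_{\le j}\R\rho_*\mu_m^{\ot j}$ is the
value at $\Z/m(j)$ of an \emph{exact functor} from $\F_X$ to complexes
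of Nisnevich sheaves. The functor is one step of Deligne's
d\'ecalage~\cite[1.3.3]{Del} of the filtered Godement resolution. The
comparison map is just its effect on $\Ext$, and the four steps above
disappear. Two ideas of~\cite{P} remain, and we prove what is needed
of them directly for $\Ext$ groups. One is the extension of Galois
modules to Henselian neighborhoods \cite[Section~4]{P}. The other is a
Mayer--Vietoris induction in the manner of Brown--Gersten and
Morel--Voevodsky~\cite{BG,MV}, which we use in the form that appears,
for another purpose, in \cite[proof of Proposition~10.1]{P}.

The embedding theorem is deduced in~\cite{P} from a criterion
of~\cite{mat} that requires control of $\Ext^0$, $\Ext^1$, and
$\Ext^2$ in two exact categories. This brings in the comparison
theorem, the case of a field \cite[Theorem~3.1]{mat}, and a separate
study of weight zero cohomology of normal varieties by blow-ups with
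normal centers. We use none of these. Our only cohomological input is
that the \'etale realization is bijective in weight~$j$ up to
degree~$j$, and injective in degree $j+1$
(Proposition~\ref{range}). For $j=0$ this gives full faithfulness on
Artin motives. The point is that \emph{essential surjectivity then
follows}: a sheaf with permutational stalks is obtained, by pull-back
along a morphism, from the localization sequence of the direct image
of $\Z/m$ under a finite map. So only a morphism has to be lifted. The
geometric device here is the classical one of \cite[IX.2.14]{SGA4}.
The passage from Artin to Artin--Tate objects is an induction on
weights, patterned on the case of a field
\cite{Lev}, \cite[Section~3]{mat}.

Since normal centers no longer play a role, resolutions can be
replaced with Gabber's alterations. This is done in the last section,
on which nothing else depends. Such a use of alterations is familiar
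from the work of Bondarko, Kelly, and
Cisinski--D\'eglise~\cite{Bon,Kel,CD}. Among later related results,
let us mention a Beilinson--Lichtenbaum theorem for the cdh-motivic
cohomology of singular schemes \cite[Theorem~7.34]{BEM} and a
description of the motives generated by finite \'etale covers of a
base~\cite{Fuh}. We know of no proof of the two theorems other than
that in~\cite{P}. As there, the motivic categories are treated
axiomatically, and the conjecture that the comparison maps are
bijective over fields is not addressed.

\Section{Filtered Sheaves with Permutational Stalks}
\label{definitions}

Put $\La=\Z/m$. A \emph{variety} is a reduced separated scheme of
finite type over~$K$; subvarieties and fibered products are given the
reduced structure. Sheaves are \'etale sheaves of $\La$-modules unless
stated otherwise. For a scheme point $x\in X$, we write $G_x$ for the
absolute Galois group of its residue field, and view the stalk $N_x$
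of a sheaf $N$ as a discrete $G_x$-module.

We recall the definitions of \cite[Sections~1--2]{P}. The category
$\E_X$ consists of the constructible sheaves $N$ such that each $N_x$
is \emph{permutational}, that is, has a $\La$-basis permuted by~$G_x$.
A triple $N'\to N\to N''$ in $\E_X$ is exact if its stalk at each $x$
is a split short exact sequence of $G_x$-modules. An object of $\F_X$
is a sheaf $N$ with a finite decreasing filtration $F^aN$, $a\in\Z$,
such that $\gr^aN\ot\mu_m^{\ot-a}\in\E_X$ for all~$a$. Morphisms
preserve the filtrations. A triple with zero composition is exact if
all these untwisted graded pieces form exact triples in~$\E_X$. It
then induces a short exact sequence of sheaves on each~$F^a$. The same
definitions over a point $x$ give a category $\F_x$ of filtered
$G_x$-modules.

We place $\E_X\subset\F_X$ in filtration degree~$0$, and denote by
$\La(j)$ the sheaf $\mu_m^{\ot j}$ placed in degree~$j$. Tensor
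product, restriction, and induction preserve permutational modules and
split sequences. Hence the categories $\F_X$ carry exact functors
$\ot$, \ $f^*$ for any morphism $f\colon Y\to X$, and $f_!$ for a
quasi-finite~$f$. In the latter case we write $\La_Y=f_!\La$. The
groups $\Ext^i_{\F_X}(M,N)=\Hom_{\D^b(\F_X)}(M,N[i])$ vanish for $i<0$
and have the usual description by Yoneda extensions, as in any exact
category \cite[Appendix~A]{mat}.

Two standard facts about \'etale sheaves will be used. A
\emph{neighborhood} of a point $y\in Y$ is a variety $U$ \'etale over
$Y$ with a chosen point over $y$ having the same residue field. The
first fact is that, for any sheaf $N$,
\begin{equation}\label{hensel}
 \varinjlim\nolimits_U H^q_\et(U,N)\simeq H^q(G_y,N_y),
\end{equation}
where $U$ runs over the neighborhoods of~$y$
\cite[VII.5.8 and VIII.8.6]{SGA4}.

The second is that the Galois group of the generic point of a smooth
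connected variety surjects onto its fundamental group
\cite[V.8.2]{SGA1}. By a \emph{stratification} we mean a partition
into smooth connected locally closed subvarieties $S_1,\dots,S_n$ with
all the unions $S_1\cup\dots\cup S_k$ open. Any finite partition into
locally closed subsets has such a refinement. Choose the strata so
that the sheaves in question are locally constant on them. The second
fact then shows that \emph{on each stratum $S$ a given object of
$\E_X$ becomes $\La_V$ with $V$ finite \'etale over $S$, and a given
exact triple in $\E_X$ splits}.

\Section{Truncation as an Exact Functor}

Fix an algebraically closed field $\Omega$ of infinite transcendence
degree over~$K$. Let $N\to C^\bullet(N)$ be the Godement resolution of
a sheaf on $X$ formed with the $\Omega$-points. Thus
$C^0(N)(U)=\prod_{u\in U(\Omega)}N_u$, and the construction is
iterated on the cokernels \cite[XVII.4.2]{SGA4}. For every $U$ \'etale
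over $X$, the functors $N\mapsto C^n(N)(U)$ are exact and the complex
$C^\bullet(N)(U)$ computes $H^*_\et(U,N)$. Viewed as a complex of
sheaves on the small Nisnevich site $X_\Nis$, the complex
$C^\bullet(N)$ represents $\R\rho_*N$. A morphism $f\colon Y\to X$
induces natural maps $f^*C^\bullet(N)\to C^\bullet(f^*N)$, which are
isomorphisms when $f$ is \'etale.

For $N\in\F_X$, define a subcomplex of Nisnevich sheaves
$TN\subset C^\bullet(N)$ by
$$
 T^nN=\{\,c\in C^n(F^nN) : dc\in C^{n+1}(F^{n+1}N)\,\}.
$$
For $N=\La(j)$, this is all of $C^n(N)$ if $n<j$, the cocycles if
$n=j$, and zero if $n>j$. Therefore
\begin{equation}\label{values}
 T\La(j)=\tau_{\le j}\R\rho_*\mu_m^{\ot j},
 \qquad\text{and similarly}\quad TA=\rho_*A
 \quad\text{for $A\in\E_X$.}
\end{equation}

\begin{lem}\label{exact}
The functor $T$ takes exact triples in $\F_X$ to short exact sequences
of complexes of Nisnevich sheaves.
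\end{lem}

\begin{proof}
Let $Z^n\subset C^n$ denote the cocycles. By definition, $T^nN$ is the
preimage of $Z^n(\gr^nN)$ under the surjection
$C^n(F^nN)\to C^n(\gr^nN)$. So there is a natural exact sequence
$$
 0\rarrow C^n(F^{n+1}N)\rarrow T^nN\rarrow Z^n(\gr^nN)\rarrow0.
$$
The left term is an exact functor of $N$, and it suffices to prove the
same for the right term. Let $A'\to A\to A''$ be obtained by applying
$\gr^n$ to an exact triple. The short exact sequence of Godement
complexes gives an exact sequence of presheaves
$$
 0\to Z^n(A')\to Z^n(A)\to Z^n(A'')\to
 H^{n+1}_\et({-},A')\to H^{n+1}_\et({-},A).
$$
By~\eqref{hensel}, the Nisnevich stalk of the last arrow at a point
$y$ of a variety \'etale over $X$ is
$H^{n+1}(G_y,A'_y)\to H^{n+1}(G_y,A_y)$. This is injective, because
$A'_y\to A_y$ is a split monomorphism.
\end{proof}

Passing to total complexes, we obtain a triangulated functor
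$T\colon\D^b(\F_X)\to\D^b(X_\Nis)$ with $T\La=\La$. In view
of~\eqref{values}, its action on morphisms $\La\to\La(j)[i]$ is a
$\La$-linear map
\begin{equation}\label{theta}
 \theta_X^{i,j}\colon\Ext^i_{\F_X}(\La,\La(j))\rarrow
 \HH^i_\Nis(X,\tau_{\le j}\R\rho_*\mu_m^{\ot j}).
\end{equation}
The target is the same whether one uses the small or the big sites.

\Section{Neighborhoods and Mayer--Vietoris Sequences}

Fix $j$, and abbreviate~\eqref{theta} to
$\theta\colon E^i(X)\to H^i(X)$. For a point $y$, put
$E^i(y)=\Ext^i_{\F_y}(\La,\La(j))$.

\begin{lem}\label{stalk}
The restriction map $\varinjlim_UE^i(U)\to E^i(y)$, where $U$ runs
over the neighborhoods of a point $y\in Y$, is bijective.
\end{lem}

\begin{proof}
For $i=0$ this is~\eqref{hensel}, so let $i>0$. On any finite
collection of finite $G_y$-modules, which we take to include $\mu_m$,
the group $G_y$ acts through a finite quotient~$\Gamma$. Extend the
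corresponding field extension to a $\Gamma$-torsor over a
neighborhood~$U$. Twisting by the torsor is an exact tensor functor
$M\mapsto\widetilde M$ from finite $\La[\Gamma]$-modules to locally
constant sheaves on~$U$. For any sheaf $N$, the
formula~\eqref{hensel} for $\mathcal Hom(\widetilde M,N)$ reads
$$
 \varinjlim\nolimits_U\Hom_U(\widetilde M,N)\simeq\Hom_{G_y}(M,N_y).
$$
Thus, up to shrinking $U$, the sheaf $\widetilde M$ is independent of
the choices, and for constructible $N$ there is a natural morphism
$e_N\colon\widetilde{N_y}\to N$ which is the identity at~$y$. If $N$
is locally constant, $e_N$ is invertible near~$y$; we use it to
identify the extension of $\mu_m^{\ot a}$ with $\mu_m^{\ot a}$.

The stalk of $\widetilde M$ at any $u\in U$ is the restriction of $M$
along a homomorphism $G_u\to\Gamma$. Hence $M\mapsto\widetilde M$
takes objects and exact triples of $\F_y$ to those of~$\F_U$. Applying
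it to Yoneda extensions, and to the finite chains of morphisms
connecting equivalent ones, we get a map
$E^i(y)\to\varinjlim E^i(U)$ that is right inverse to the restriction.
It is also left inverse. Indeed, the morphisms $e_N$ preserve
filtrations by naturality. So for a Yoneda extension $\xi$ over $U$
they form a morphism of extensions $\widetilde{\xi_y}\to\xi$ over a
smaller neighborhood, equal to the identity at both ends.
\end{proof}

An open subvariety $U\subset Y$ and an \'etale morphism $V\to Y$ form
a \emph{distinguished pair} over $Y$ if $V\to Y$ is an isomorphism
over $Y\setminus U$. Put $W=U\times_YV$.

\begin{lem}\label{mv}
For any distinguished pair there are long exact sequences
$$
 \dotsb\rarrow E^{i-1}(W)\overset\partial\rarrow E^i(Y)\rarrow
 E^i(U)\oplus E^i(V)\rarrow E^i(W)\rarrow\dotsb
$$
and likewise for $H$, and the maps $\theta$ form a morphism between
them.
\end{lem}

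\begin{proof}
Let $u\colon Y'\to Y$ be \'etale, and let $\La[Y']$ be the Nisnevich
sheaf on $Y$ freely generated by~$Y'$. We have
$$
 E^i(Y')=\Ext^i_{\F_Y}(\La_{Y'},\La(j)),\qquad
 H^i(Y')=\Hom_{\D^b(Y_\Nis)}(\La[Y'],T\La(j)[i]).
$$
The first equality holds because the unit and counit of the exact
adjoint functors $u_!$ and $u^*$ pass to the derived categories. Both
identifications are given by restricting to $Y'$ and evaluating on the
tautological section. This section also defines a morphism
$\epsilon\colon\La[Y']\to\rho_*\La_{Y'}=T\La_{Y'}$, natural in~$Y'$.
As $T$ commutes with $u^*$, the map $\theta$ for $Y'$ becomes
$x\mapsto T(x)\circ\epsilon$.

Now consider the triples
$$
 \La_W\rarrow\La_U\oplus\La_V\rarrow\La
 \qquad\text{and}\qquad
 \La[W]\rarrow\La[U]\oplus\La[V]\rarrow\La.
$$
Both are split exact over $U$, and both have the stalks
$0\to\La\to\La$, with the identity map, over $Y\setminus U$. So they
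are exact, in $\E_Y$ and in Nisnevich sheaves respectively, and give
the two long exact sequences. The maps $\epsilon$ form a morphism from
the second triple to $T$ of the first, which proves the compatibility.
\end{proof}

\begin{lem}\label{induction}
Let $\mathcal S$ be a class of varieties \'etale over $Y$ that is
stable under passage to open subvarieties and contains the empty
variety and a neighborhood of each point of~$Y$. Suppose that an open
subvariety of $Y$ lies in $\mathcal S$ whenever both members of some
distinguished pair over it do. Then $Y\in\mathcal S$.
\end{lem}

\begin{proof}
Let $U$ be maximal among the open subvarieties of $Y$ in~$\mathcal S$.
Suppose that $Z=Y\setminus U$ is nonempty, and take a neighborhood
$V\in\mathcal S$ of a generic point of~$Z$. The morphism
$V\times_YZ\to Z$ is an open embedding near the chosen point of~$V$.
After removing from $V$ a closed subset of $V\times_YZ$, we may assume
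that it is an open embedding with nonempty image. Then $U$ and $V$
form a distinguished pair over the union of $U$ and the image of $V$,
contrary to the maximality of~$U$.
\end{proof}

\Section{Comparison Theorem}

The next two statements are \cite[Theorems~6.1 and~6.2]{P}. We give
the second one for each weight and each range of degrees separately.

\begin{thm}\label{maps}
The maps~\eqref{theta} commute with inverse images under all morphisms
of varieties. The composition of $\theta^{i,j}_X$ with the natural map
to $H^i_\et(X,\mu_m^{\ot j})$ is the map induced by forgetting the
filtrations.
\end{thm}

For a point $y$, the target of~\eqref{theta} is
$H^i(G_y,\mu_m^{\ot j})$ if $i\le j$ and zero otherwise. Accordingly,
$\theta_y^{i,j}$ is the map forgetting the filtrations in the first
case, and the zero map in the second.

\begin{thm}\label{comparison}
Let $X$ be a variety, $j$ an integer, and $n\le\infty$. The maps
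$\theta_Y^{i,j}$ are bijective for all $i\le n$ and all varieties $Y$
\'etale over $X$ if and only if the maps $\theta_y^{i,j}$ are
bijective for all $i\le n$ and all scheme points $y$ of such
varieties.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{maps} and~\ref{comparison}]
The maps $f^*TN\to Tf^*N$ and the inclusions $TN\to C^\bullet(N)$ are
morphisms of exact functors from $\F_X$ to complexes of Nisnevich
sheaves. So they induce morphisms of triangulated functors on
$\D^b(\F_X)$. Their naturality with respect to a morphism
$\La\to\La(j)[i]$ gives the two assertions of Theorem~\ref{maps}.

The limit of $H^i(U)$ over the neighborhoods of $y$ is the stalk of
the $i$-th cohomology sheaf of $T\La(j)$. By~\eqref{hensel}, this is
the target of~$\theta_y^{i,j}$. So Lemma~\ref{stalk} and
Theorem~\ref{maps} give
\begin{equation}\label{limit}
 \theta_y^{i,j}=\varinjlim\nolimits_U\theta_U^{i,j},
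\end{equation}
which proves the ``only if'' part.

For the converse, use induction on $i\le n$. Both sides
of~\eqref{theta} vanish for $i<0$. Assume that $\theta$ is bijective
in degree $i-1$ for all varieties \'etale over $X$, and let $Y$ be one
of them.

Let $x\in E^i(Y)$ satisfy $\theta x=0$. We apply
Lemma~\ref{induction} to the class of varieties on which $x$ vanishes.
By~\eqref{limit}, it contains a neighborhood of each point. Suppose it
contains a distinguished pair $U$, $V$ over $Y'\subset Y$. Then
$x|_{Y'}=\partial w$ with $w\in E^{i-1}(W)$. Since
$\partial\theta w=0$, the element $\theta w$ comes from
$H^{i-1}(U)\oplus H^{i-1}(V)$. By the induction hypothesis, $w$ comes
from $E^{i-1}(U)\oplus E^{i-1}(V)$, so $x|_{Y'}=0$. The lemma yields
$x=0$. Thus $\theta$ is injective in degree $i$ for all~$Y$.

Let $\xi\in H^i(Y)$. We apply the lemma to the class of varieties on
which $\xi$ lies in the image of~$\theta$. Again it contains a
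neighborhood of each point. Suppose that $\xi|_U=\theta a$ and
$\xi|_V=\theta b$ for a distinguished pair over~$Y'$. By injectivity,
$a$ and $b$ agree on $W$, so they come from some $x\in E^i(Y')$. Then
$\xi|_{Y'}-\theta x$ lies in
$\partial H^{i-1}(W)=\theta\,\partial E^{i-1}(W)$. So $\xi|_{Y'}$ is
in the image of $\theta$, and by the lemma so is~$\xi$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{comparison} uses only the properties of
$\theta$ stated in Lemma~\ref{mv} and Theorem~\ref{maps}. It therefore
applies equally to the maps as they are constructed in~\cite{P}.
\end{rem}

\Section{Axioms for Motivic Sheaves}\label{axioms}

The rest of the paper depends only on Section~\ref{definitions}. From
now on, all varieties have dimension at most a fixed~$d$. Suppose
given $\La$-linear symmetric tensor triangulated categories $\DM(X)$,
with unit objects $\La$ and invertible objects~$\La(1)$. Suppose also
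given, for each $f\colon Y\to X$, a tensor triangulated functor $f^*$
preserving $\La(1)$ and a triangulated functor~$f_!$. We write
$M(j)=M\ot\La(1)^{\ot j}$ and assume the following.
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item The functors $f^*$ and $f_!$ are compatible with identities and
compositions. The functor $f_!$ is left adjoint to $f^*$ for \'etale
$f$, and right adjoint for proper~$f$. Both are equivalences for a
universal homeomorphism.
\item The functor $f_!$ satisfies the projection formula, and commutes
with base change when $f$ is quasi-finite.
\item For complementary open and closed embeddings $\upsilon$ and
$\iota$, the adjunction morphisms extend to a functorial distinguished
triangle $\upsilon_!\upsilon^*M\to M\to\iota_!\iota^*M\to
\upsilon_!\upsilon^*M[1]$.
\item There are tensor triangulated functors $\Phi$ from $\DM(X)$ to
the derived category of sheaves on $X$, with $\Phi\La(1)=\mu_m$. They
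commute with $f^*$ and $f_!$ and respect the structures in (A)--(C).
\item For every $X$, one has $\Hom_{\DM(X)}(\La,\La(j)[i])=0$ if $j<0$.
\item For smooth $X$, one has $\Hom_{\DM(X)}(\La,\La[1])=0$, and for
$j\ge0$ the map
$\Phi\colon\Hom_{\DM(X)}(\La,\La(j)[i])\to H^i_\et(X,\mu_m^{\ot j})$
is bijective if $i\le j$ and injective if $i=j+1$.
\end{enumerate}
All of this is contained in the conditions (i)--(x) of
\cite[Section~7]{P}. (By (A) and~(C), it suffices to require (F) for
connected~$X$.)

As for sheaves, write $\La_Y=f_!\La\in\DM(X)$ when $f\colon Y\to X$ is
quasi-finite. Let $\MA(X)$ be the closure under extensions of the
class of these objects, and $\MAT(X)$ the closure under extensions of
all their twists~$\La_Y(j)$. By (A) and~(B), these full subcategories
are stable under $f^*$, under $f_!$ for quasi-finite $f$, and under
tensor products, as $\La_Y\ot\La_Z\simeq\La_{Y\times_XZ}$. For $U$
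\'etale and $Z$ finite over $X$, adjunction and base change give
\begin{equation}\label{adjunction}
 \Hom_{\DM(X)}(\La_U,\La_Z(j)[i])\simeq
 \Hom_{\DM(U\times_XZ)}(\La,\La(j)[i]),
\end{equation}
compatibly with~$\Phi$. By~(C), any object $M$ is an iterated
extension of the objects $s_!s^*M$, where $s$ runs over the embeddings
of the strata of a stratification.

\begin{lem}\label{strata}
The category $\MA(X)$ is generated under extensions by the objects
$\La_V$ with $V$ finite \'etale over a smooth locally closed
subvariety of~$X$. The functor $\Phi$ takes $\MA(X)$ into $\E_X$, and
distinguished triangles with terms in $\MA(X)$ to exact triples.
\end{lem}

\begin{proof}
Call an object over a smooth variety $S$ \emph{elementary} if it is
isomorphic to $\La_V$ with $V$ finite \'etale over~$S$. By
\eqref{adjunction} and~(F), any extension of two elementary objects
splits, and so is elementary.

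Over a generic point of $X$, a quasi-finite morphism $Y\to X$ is a
finite universal homeomorphism followed by a finite \'etale morphism.
The same then holds over a smooth open subvariety containing this
point, where $\La_Y$ is elementary by (A) and~(B). By Noetherian
induction, $\La_Y$ is elementary on the strata of a stratification.
Passing to common refinements, we see that every object of $\MA(X)$ is
elementary, and every distinguished triangle with terms in $\MA(X)$
splits, on the strata of some stratification. Both assertions follow.
\end{proof}

\Section{\'Etale Realization in Low Degrees}

By \emph{resolution of singularities} we mean the following
assumption: for each variety $X$ there is a proper morphism
$p\colon X'\to X$, with $X'$ smooth, that is an isomorphism over a
dense open $U\subset X$ whose preimage $U'$ is dense. It follows from
the assumption of the same name in \cite[Section~8]{P}, applied to the
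normalization of~$X$. We impose it in this section and the next.

Call a pair $(M,N)$ of objects of $\DM(X)$ \emph{$n$-good} if the map
$$
 \Phi\colon\Hom(M,N[i])\rarrow\Hom(\Phi M,\Phi N[i])
$$
is bijective for $i\le n$ and injective for $i=n+1$. By the five
lemma, this property is preserved by extensions in either argument. It
is clearly preserved by direct summands, by simultaneous twists, and
by the shifts $M\mapsto M[1]$ and $N\mapsto N[-1]$. Hence it is
preserved by \emph{cones in the first argument and cocones in the
second}. For proper $p$, the pair $(\La,p_!N)$ is $n$-good if and only
if $(\La,N)$ is.

\begin{lem}\label{singular}
For $j\ge0$, the pair $(\La,\La(j))$ is $j$-good over every
variety~$X$.
\end{lem}

\begin{proof}
We use induction on $\dim X$, and take $p\colon X'\to X$ as above. The
complements $Z=X\setminus U$ and $Z'=X'\setminus U'$ have smaller
dimension. Over $X'$, the object $\La_{U'}(j)$ is a cocone of
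$\La(j)\to\La_{Z'}(j)$. So $(\La,\La_{U'}(j))$ is $j$-good, by (F) and
the induction hypothesis. Since $p_!\La_{U'}=\La_U$, the pair
$(\La,\La_U(j))$ is $j$-good over~$X$. Finally, $\La(j)$ is an
extension of $\La_Z(j)$ by~$\La_U(j)$.
\end{proof}

\begin{prop}\label{range}
Let $A$, $B\in\MA(X)$. If $j<0$, then $\Hom(A,B(j)[i])=0$ for all~$i$.
If $j\ge0$, then the pair $(A,B(j))$ is $j$-good.
\end{prop}

\begin{proof}
We may assume that $B=\La_Y$ with $Y$ quasi-finite over~$X$. By
Zariski's main theorem \cite[8.12.6]{EGA}, $Y$ is open in a variety
$\overline Y$ finite over $X$, so $B$ is a cocone of
$\La_{\overline Y}\to\La_{\overline Y\setminus Y}$. This reduces us to
$B=\La_Z$ with $Z$ finite over~$X$.

By Lemma~\ref{strata}, we may assume that $A=\La_V$ with $V$ \'etale
over a locally closed subvariety of~$X$. Zariski locally, such a $V$
is a closed subvariety of a variety $W$ \'etale over~$X$
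\cite[18.1.1]{EGA}. Stratifying $V$, we may assume that this holds
globally. Then $A$ is a cone of $\La_{W\setminus V}\to\La_W$, which
reduces us to $A=\La_U$ with $U$ \'etale over~$X$. Now
use~\eqref{adjunction} together with (E) and Lemma~\ref{singular}.
\end{proof}

\Section{Embedding Theorem}

The following is \cite[Theorem~9.1]{P}.

\begin{thm}\label{embedding}
Assume \textup{(A)--(F)} and resolution of singularities for varieties
of dimension at most~$d$. For every such variety $X$ there is a
natural fully faithful tensor functor $\Theta_X\colon\F_X\to\DM(X)$
with the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item Its essential image is the extension-closed subcategory
$\MAT(X)$, and there are no nonzero morphisms of negative degree
between objects of this subcategory.
\item A triple in $\F_X$ is exact if and only if its image extends to
a distinguished triangle. Thus $\MAT(X)$ is an exact subcategory of
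$\DM(X)$, and $\F_X\simeq\MAT(X)$ as exact categories.
\item The functors $\Theta$ commute with $f^*$ for all $f$, and with
$f_!$ for quasi-finite~$f$. The composition $\Phi\Theta_X$ is the
functor forgetting the filtration.
\end{enumerate}
\end{thm}

We begin with the case of weight zero.

\begin{lem}\label{artin}
The functor $\Phi\colon\MA(X)\to\E_X$ is an equivalence of categories.
\end{lem}

\begin{proof}
It is fully faithful by Proposition~\ref{range} with $j=0$. We prove
essential surjectivity by Noetherian induction on~$X$. Given
$N\in\E_X$, choose a nonempty smooth connected open subvariety
$\upsilon\colon U\to X$ such that $\upsilon^*N\simeq\La_V$ with $V$
finite \'etale over~$U$. Let $\iota\colon Z\to X$ be the complement.
Let $\overline V$ be the normalization in $V$ of the closure of $U$,
and put $P=\La_{\overline V}\in\MA(X)$.

The variety $\overline V$ is normal and finite over $X$, and the
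preimage of $U$ in it is the dense open subvariety~$V$. Connected
varieties \'etale over $\overline V$ are irreducible, so the direct
image of the constant sheaf under $V\to\overline V$ is constant. Hence
$\Phi P\simeq\upsilon_*\upsilon^*N$, and we get a morphism of sheaves
$\alpha\colon N\to\Phi P$ that is invertible over~$U$. It exhibits the
extension $\upsilon_!\upsilon^*N\to N\to\iota_!\iota^*N$ as the
pull-back, along $\iota_!\iota^*\alpha$, of the corresponding
extension for~$\Phi P$.

By induction, $\iota^*N\simeq\Phi B$ with $B\in\MA(Z)$. By fullness,
$\iota^*\alpha=\Phi\beta$ for some $\beta\colon B\to\iota^*P$. Let $A$
be a cocone of the composition
$$
 \iota_!B\xrightarrow{\ \iota_!\beta\ }\iota_!\iota^*P\rarrow
 \upsilon_!\upsilon^*P[1].
$$
Then $A\in\MA(X)$. The functor $\Phi$ takes this composition to the
class of the above extension, so $\Phi A\simeq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
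As in~\cite{P}, we refine $\Phi$ to a functor
$\Psi\colon\MAT(X)\to\F_X$ and obtain $\Theta_X$ as its inverse.

\emph{The functor $\Psi$.}
Let $\D$, $\D^{\ge a}$, and $\D^{<a}$ be the triangulated
subcategories of $\DM(X)$ generated by the categories $\MA(X)(j)$ with
$j\in\Z$, \ $j\ge a$, and $j<a$, respectively. By
Proposition~\ref{range}, $\Hom(\D^{\ge a},\D^{<a})=0$. So these two
subcategories form a semiorthogonal decomposition of $\D$: every
$M\in\D$ fits into a distinguished triangle $F^aM\to M\to M/F^aM$
whose outer terms lie in $\D^{\ge a}$ and $\D^{<a}$ and are
triangulated functors of~$M$. The functor $\gr^aM=F^aM/F^{a+1}M$ is
triangulated as well.

Let $\MAT^{\ge a}$ be the closure under extensions of the categories
$\MA(X)(j)$ with $j\ge a$. For $M\in\MAT(X)$ we have
$F^aM\in\MAT^{\ge a}$ and $\gr^aM\in\MA(X)(a)$, with $F^aM=M$ for
$a\ll0$ and $F^aM=0$ for $a\gg0$. Indeed, these properties hold for
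the generators and pass to extensions. For the same reason $\Phi M$ is
a sheaf, so $\Phi$ takes distinguished triangles in $\MAT(X)$ to short
exact sequences. Define $\Psi M$ as the sheaf $\Phi M$ filtered by the
subsheaves $\Phi F^aM$. Then $\gr^a\Psi M=\Phi\gr^aM$. By
Lemma~\ref{strata}, $\Psi$ takes values in $\F_X$ and turns
distinguished triangles into exact triples.

By Proposition~\ref{range} and stability under extensions, every pair
of objects of $\MAT(X)$ is $(-1)$-good. So morphisms of negative
degree vanish and $\Psi$ is faithful. In the same way,
\begin{equation}\label{one-good}
 (A,B)\text{ is $1$-good for all }A\in\MA(X)(a)
 \text{ and }B\in\MAT^{\ge a+1}.
\end{equation}

\emph{Fullness.}
Given $\phi\colon\Psi M\to\Psi N$, we lift $F^a\phi$ to a morphism
$F^aM\to F^aN$ by descending induction on~$a$. Let $f'$ lift
$F^{a+1}\phi$, and let $f''$ lift $\gr^a\phi$ by Lemma~\ref{artin}.
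Composing $f'[1]$ and $f''$ with the boundary morphisms gives two
morphisms $\gr^aM\to F^{a+1}N[1]$. They agree after applying $\Phi$,
so they agree by~\eqref{one-good}. Hence $f'$ and $f''$ extend to a
morphism of triangles, with a middle term $f\colon F^aM\to F^aN$. The
difference $F^a\phi-\Phi f$ factors through a morphism of sheaves
$\Phi\gr^aM\to\Phi F^{a+1}N$. This also lifts, by~\eqref{one-good}.

\emph{Essential surjectivity.}
Given $N\in\F_X$, we show by descending induction that $F^aN$ is the
image of an object of $\MAT^{\ge a}$. Suppose that
$F^{a+1}N\simeq\Psi B$ with $B\in\MAT^{\ge a+1}$. By
Lemma~\ref{artin}, $\gr^aN\simeq\Phi A$ with $A\in\MA(X)(a)$.
By~\eqref{one-good}, the class of the extension of sheaves
$F^{a+1}N\to F^aN\to\gr^aN$ lifts to a morphism $A\to B[1]$. Its
cocone $M$ has $F^aM=M$ and $F^{a+1}M=B$, and there is an isomorphism
of extensions $\Phi M\simeq F^aN$. This isomorphism respects the
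filtrations, because it does so on~$F^{a+1}$.

\emph{Exact triples.}
Let $M'\to M\to M''$ be a triple in $\MAT(X)$ whose image in $\F_X$ is
exact. Its composition vanishes by faithfulness. So $M\to M''$ factors
through a morphism $c\colon Q\to M''$, where $Q\in\D$ is a cone of
$M'\to M$. We must show that $c$ is invertible. Choose a
stratification on which all the graded pieces of the exact triple
split (Section~\ref{definitions}). Let $s$ be the embedding of a
stratum. By Lemma~\ref{artin} over this stratum, the triangulated
functor $s^*\gr^a$ takes $M'\to M\to M''$ to a split exact triple. A
cone of a split monomorphism is its cokernel, so $s^*\gr^ac$ is
invertible. Thus the cone of $c$ is annihilated by all the functors
$s^*\gr^a$. By (C) and finiteness of the filtration, it is zero.

\emph{Compatibilities.}
The object $F^aM\ot F^bN$ lies in $\D^{\ge a+b}$, so its morphism to
$M\ot N$ factors through $F^{a+b}(M\ot N)$. Hence the isomorphism
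$\Phi M\ot\Phi N\to\Phi(M\ot N)$ is a morphism
$\Psi M\ot\Psi N\to\Psi(M\ot N)$ in~$\F_X$. Similarly, $f^*$ and (for
quasi-finite~$f$) $f_!$ preserve the subcategories $\D^{\ge a}$, so
(D) provides morphisms $f^*\Psi M\to\Psi f^*M$ and
$f_!\Psi M\to\Psi f_!M$. All three morphisms are invertible on the
generators $\La_Y(j)$, where the filtrations have a single step. Their
sources and targets take distinguished triangles to exact triples. By
the five lemma applied to each $F^a$, they are invertible for all
objects. The coherence conditions can be checked on the underlying
sheaves, where they hold by~(D). So $\Psi$ is a tensor equivalence,
and its inverse has the properties (a)--(c).
\end{proof}

\Section{Alterations in Place of Resolutions}

We use the following form of Gabber's theorem
\cite[Theorem~2.1]{IT}. If $X$ is an irreducible variety over the
perfect field $K$ and $\ell$ is a prime invertible in $K$, then there
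is a proper surjective generically finite morphism onto $X$, of degree
prime to $\ell$, from a smooth irreducible variety.

\begin{cor}
Theorem~\textup{\ref{embedding}} holds without the assumption of
resolution of singularities.
\end{cor}

\begin{proof}
The assumption was used only in Lemma~\ref{singular}. In its proof,
let $p\colon X'\to X$ now be the disjoint union of such morphisms, one
for each irreducible component of $X$ and each prime $\ell$
dividing~$m$. Choose a smooth dense open $U\subset X$ over which $p$
is a finite universal homeomorphism $U'\to V$ followed by a finite
\'etale morphism $V\to U$. Then $U'$ is dense in~$X'$.

Over each connected component of $U$, the degrees of the components of
$V$ generate the unit ideal of~$\La$. A linear combination of the
trace maps therefore makes the sheaf $\La$ on $U$ a direct summand
of~$\La_V$. The same holds in $\DM(U)$, because the pairs
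$(\La,\La)$, $(\La,\La_V)$, and $(\La_V,\La)$ are $0$-good by
\eqref{adjunction} and~(F). By~(A), it follows that
$\La_U\in\DM(X)$ is a direct summand of $p_!\La_{U'}$. As goodness
passes to direct summands, the rest of the proof of
Lemma~\ref{singular} applies unchanged.
\end{proof}

\bigskip
\end{document}
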